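\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\PPAD}{\textbf{PPAD}}
\newcommand{\EOL}{\textsc{End-of-Line}}
\newcommand{\PC}{\textsc{Pure-Circuit}}
\DeclareMathOperator{\sel}{sel}
\DeclareMathOperator{\ok}{ok}
\DeclareMathOperator{\nz}{nz}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\AMP}{AMP}
\DeclareMathOperator{\TEST}{TEST}

\title{\bf A Direct Hardness Proof for Preference Games,\\
with Applications to Fractional BGP and BBC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Poplawski, Rajaraman, Sundaram and Teng showed that equilibria of preference
games are \PPAD-hard to approximate to inverse polynomial accuracy. They
deduced that fractional BGP and fractional BBC games have no fully
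polynomial-time approximation scheme unless $\PPAD\subseteq\textbf{FP}$. Their
proof, like the later route through \PC, relies on the hardness of a discrete
fixed point problem in high dimension.

We give a short, self-contained proof that starts from \EOL, the problem that
defines \PPAD. Our game is specified by four Boolean equations on two registers
and two control players, and it contains one copy of each input circuit. The
analysis takes less than a page and uses no geometric embedding, sampling,
averaging or sorting. It gives hardness for all three games at the constant
accuracy $\eps=1/700$.
\end{abstract}

\section{Introduction}

The subject of this paper is three games in which a player divides one unit
among several options, and the other players determine how much of each option
is available. Each game always has an equilibrium, and we are interested in why
it is hard to find one. We begin with an informal account of the three.

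\textbf{Fractional BGP games.} A router ranks some routes to a destination and
splits its traffic among them. It can use a route through a neighbor only to
the extent that the neighbor uses the rest of that route. Haxell and
Wilfong~\cite{HW} proposed this model of interdomain routing.

\textbf{Fractional BBC games.} In a Bounded Budget Connection
game~\cite{LPRST}, a node spends a fixed budget on capacity for its outgoing
links. It then sends a unit of flow as cheaply as possible through the network
that all the nodes have bought.

\textbf{Preference games.} Think of cooks who each need one full meal. A cook
may reproduce a colleague's dish, but only in the quantity that the colleague
prepares of it. She takes what she can of the dishes she likes better than her
own, and makes up the rest with her own dish. Poplawski, Rajaraman, Sundaram
and Teng~\cite{PRST} introduced these games as a common special case of the
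other two.

\subsection{Our Contributions}

The main theorem of~\cite{PRST} says that finding an $\eps$-equilibrium of a
preference game is \PPAD-hard for some inverse polynomial $\eps$, which rules
out fully polynomial-time approximation schemes for all three games unless
$\PPAD\subseteq\textbf{FP}$. We prove it using only the definition of \PPAD.

\begin{itemize}
\item We encode an \EOL\ instance in four equations of three-valued logic.
Whenever they hold, one of two registers contains a solution
(Section~\ref{sec:ppad}). These equations and their analysis are the new part
of the paper.
\item We implement the equations with a single comparator gadget, obtaining
hardness for $\eps=1/700$ and hence for every smaller $\eps$
(Section~\ref{sec:approx}). The number of players is linear in the size of the
instance, and each player prefers at most two others to herself.
\end{itemize}

\subsection{Related Work}

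The proof in~\cite{PRST}, and its revision by Kintali et al.~\cite{KPRST},
follow the hardness proofs for Nash equilibria~\cite{DGP,CDT}. These embed
\EOL\ in a colored grid and fold the grid into high dimension. The game then
extracts the bits of many sample points, evaluates the coloring at each, and
averages the results. Rubinstein~\cite{Rub} extended this approach to constant
accuracy for generalized circuits.

The simplest earlier route we know uses the \PC\ problem of Deligkas, Fearnley,
Hollender and Melissourgos~\cite{DFHM}. Pyne and Verma~\cite{PV} reduce a gap
version of \PC\ to approximate preference games with six local gadgets, so we
do not claim hardness at constant accuracy as new. On that route, most of the
work lies in the hardness of \PC. It is proved from the \textsc{StrongSperner}
problem~\cite{DSZ} by evaluating many copies of the labeling circuit and sorting
their outputs, and the hardness of \textsc{StrongSperner} in turn requires a
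geometric embedding of \EOL. Lemma~\ref{lem:main} below replaces this entire
chain.

Several of our ingredients are borrowed. Three-valued gates come
from~\cite{DFHM}, and our level players are an ordered form of their PURIFY
gate. Traversing an edge by updating two registers in turn is a feature of the
embeddings in~\cite{HPV,Rub}, and recalls Bennett's reversible
computation~\cite{Ben}. Our selector is the classical hazard-free
multiplexer~\cite{Huf}. From~\cite{PRST} we take the use of self-weights as
signals, comparison by repeated doubling, and the translations into BGP and
BBC. Placing a comparator after every gate is done in~\cite{KPRST}. We prove
every property of these ingredients that we use.

\section{Definitions}

We define the two network games directly in approximate form. Setting $\eps=0$
gives their exact equilibria.

\subsection{Fractional BGP}

We are given a graph with a destination $d$. Each node $i\ne d$ has a ranked
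set $\pi(i)$ of simple paths from $i$ to $d$, and gives each $Q\in\pi(i)$ a
weight $w(Q)\ge0$. Unlisted paths have weight $0$. A \emph{proper suffix} of
$Q$ is a final segment of $Q$, other than $Q$, with at least one edge. The
weights form an \emph{$\eps$-equilibrium} if the following hold at every node
$i\neq d$.
\begin{enumerate}
\item \textbf{Unity.} The paths in $\pi(i)$ have total weight at most $1$.
\item \textbf{Tree.} For each path $R$, the paths in $\pi(i)$ with proper
suffix $R$ have total weight at most $w(R)+\eps$.
\item \textbf{Stability.} For each $Q\in\pi(i)$, consider the paths that $i$
ranks at least as high as $Q$. Either they have total weight at least $1-\eps$,
or, for some proper suffix $R$ of $Q$, those among them that end in $R$ have
total weight at least $w(R)-\eps$.
\end{enumerate}
This allows both the overfilling of the $\eps$-solutions of~\cite{HW} and the
underfilling of the $\eps$-stable solutions of~\cite{Kin}, so our lower bound
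applies to both notions.

\subsection{Fractional BBC}

We are given a set of nodes with a destination $d$, link prices $c(i,j)$,
budgets $b(i)$, and a length function $\ell_i$ on links for each node $i$. Node
$i\ne d$ buys capacities $w_i(j)\in[0,1]$ on its outgoing links, subject to
$\sum_j c(i,j)w_i(j)\le b(i)$. Every node also has a free link to $d$ of
unlimited capacity, whose length is a penalty $M$ exceeding all other lengths.
The cost to $i$ is the minimum $\ell_i$-cost of a unit flow from $i$ to $d$. In
an \emph{$\eps$-equilibrium}, no node can lower its cost by more than $\eps$ by
changing its own purchase.

\section{Hardness of Finding Equilibria}

Section~\ref{sec:pref} shows that all three games enforce the same simple
relation among real numbers. Section~\ref{sec:ppad} reduces \EOL\ to a network
made of two types of players, and Section~\ref{sec:approx} builds both types
from that relation.

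\subsection{Preference Games}\label{sec:pref}

A preference game has a finite set $N$ of players, each with a complete and
transitive ranking $\succeq_i$ of $N$. Player $i$ chooses weights
$w_i:N\to[0,1]$. These form an \emph{$\eps$-equilibrium} if, for all $i,j\in N$,
\begin{itemize}
\item[(a)] $\sum_k w_i(k)=1$;
\item[(b)] $w_i(j)\le w_j(j)+\eps$;
\item[(c)] either $\sum_{k\succeq_i j}w_i(k)\ge1-\eps$, or $j\ne i$ and
$|w_i(j)-w_j(j)|\le\eps$.\footnote{The proviso $j\ne i$ is not written
in~\cite{PRST}, but the gadget analysis there uses it: a player can always move
weight to herself from a worse option. Without it, every game would have the
trivial solution in which everyone puts all her weight on one fixed player.}
\end{itemize}
In an exact equilibrium no player can move weight to a better option that still
has room, so these conditions hold with $\eps=0$.

We need only special instances. A \emph{list system} gives each player $i$ an
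ordered list $L_i$ of at most two distinct players other than $i$. In the
associated preference game, $i$ ranks the members of $L_i$ first, herself
strictly below them, and everyone else strictly below herself. For
$x\in[0,1]^N$ put
\[
\tau_i(x)=\max\Bigl(0,\;1-\sum_{j\in L_i}x_j\Bigr),
\]
and call $x$ \emph{$\delta$-consistent} if $|x_i-\tau_i(x)|\le\delta$ for all $i$.

\begin{lemma}\label{lem:pref}
In an $\eps$-equilibrium of the preference game of a list system, the vector
$x_i=w_i(i)$ is $3\eps$-consistent.
\end{lemma}

\begin{proof}
Let $\sigma=\sum_{j\in L_i}x_j$ and $\alpha=\sum_{j\in L_i}w_i(j)$. Condition~(c)
for $j=i$ gives $x_i+\alpha\ge1-\eps$, and (b) gives $\alpha\le\sigma+2\eps$.
Together with $x_i\ge0$, these give $x_i\ge\tau_i(x)-3\eps$. For the upper
bound, if the first alternative of (c) holds for some $j\in L_i$, then
$x_i\le\eps$. Otherwise $\alpha\ge\sigma-2\eps$, and so
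$x_i\le1-\alpha\le1-\sigma+2\eps$.
\end{proof}

\begin{lemma}\label{lem:bgp}
From a list system one can construct in polynomial time a fractional BGP game
in which every $\eps$-equilibrium yields a $3\eps$-consistent vector.
\end{lemma}

\begin{proof}
Add a destination $d$. Give $i$ the paths $(i,j,d)$ for $j\in L_i$, in list
order, followed by $(i,d)$. Call their weights $w_i(j)$ and $w_i(i)$. The only
proper suffix of $(i,j,d)$ is $(j,d)$, which no other path of $i$ shares, and
$(i,d)$ has no proper suffix. So the weights of $i$ sum to at most $1$, and (b)
and (c) hold for $j\in L_i\cup\{i\}$. The proof of Lemma~\ref{lem:pref} used
nothing more.
\end{proof}

\begin{lemma}\label{lem:bbc}
From a list system one can construct in polynomial time a fractional BBC game
in which every $\eps$-equilibrium yields an $\eps$-consistent vector.
\end{lemma}

\begin{proof}
Add a destination $d$ and set all prices and budgets to $1$. Let
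$\ell_i(i,j)=\ell_i(j,d)=1$ for $j\in L_i$, let $\ell_i(i,d)=3$, and give all
other purchasable links length $4$. Put $x_i=w_i(d)$.

Fix $i$ and let $m=1-\tau_i(x)=\min(1,\sum_{j\in L_i}x_j)$. Node $i$ can afford
to send $m$ along the paths $(i,j,d)$ with $j\in L_i$ and the rest along
$(i,d)$, at cost $3-m$. Suppose its current optimal flow sends $\alpha\le m$
along those two-link paths, $\beta$ along the purchased link $(i,d)$, and
$\gamma=1-\alpha-\beta$ along other paths. This costs at least
$2\alpha+3\beta+4\gamma=3-\alpha+\gamma$, so $(m-\alpha)+\gamma\le\eps$. The
capacity of $(i,d)$ gives $\beta\le x_i$, and the budget gives
$x_i\le1-\alpha$. Hence
\[
1-m-\eps\;\le\;1-\alpha-\gamma\;\le\;x_i\;\le\;1-\alpha\;\le\;1-m+\eps .\qedhere
\]
\end{proof}

All three instances have exact equilibria: take a fixed point of the continuous
map $\tau$ and let each player fill her list greedily. It remains to show that
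consistent vectors are hard to find.

\subsection{PPAD Hardness}\label{sec:ppad}

An instance of \EOL\ consists of circuits $S,P:\{0,1\}^n\to\{0,1\}^n$, made of
AND, OR and NOT gates, with $P(\zero)=\zero\ne S(\zero)$. A \emph{solution} is
a string $z$ such that $P(S(z))\ne z$, or such that $z\ne\zero$ and
$S(P(z))\ne z$. By definition, \PPAD\ consists of the total search problems that
reduce to this one~\cite{Pap,DGP}.

Given $x\in[0,1]^N$, we say that player $p$ \emph{reads} $0$ if $x_p\le1/8$,
reads $1$ if $x_p\ge7/8$, and reads $\bot$ otherwise. In this subsection the
name of a player stands for her reading. A player, or a vector of players, is
\emph{Boolean} if no reading is $\bot$. The reduction uses the following two
types of players.

\begin{enumerate}
\item \textbf{Gate players.} A NOT player negates a Boolean input. An AND
player reads $0$ if some input reads $0$, and $1$ if all inputs read $1$. An OR
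player reads $1$ if some input reads $1$, and $0$ if all inputs read $0$.
Nothing is promised in other cases.
\item \textbf{Level players.} Any player $p$ can be given four \emph{levels}
$p_1,p_2,p_3,p_4$, which compare $x_p$ with increasing thresholds. They satisfy:
\begin{itemize}
\item[(L1)] if $p$ is Boolean, then all four levels equal $p$;
\item[(L2)] if $j<k$, then $p_j=1$ or $p_k=0$.
\end{itemize}
\end{enumerate}

An acyclic circuit of gate players computes correctly on Boolean inputs. We
also use the selector
\[
\sel(r;p,q)=(\lnot r\land p)\lor(r\land q)\lor(p\land q).
\]
It equals $p$ if $r=0$ and $p$ is Boolean, and it equals $q$ if $r=1$ and $q$ is
Boolean. If the two data inputs $p,q$ are Boolean and equal, it equals their
common value \emph{whatever $r$ reads}. Operations on vectors are
coordinatewise.

\subsubsection*{The construction}

There are two \emph{control players} $s,t$ and two \emph{registers}
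$X=(X^1,\dots,X^n)$ and $Y=(Y^1,\dots,Y^n)$. All these players are given
levels. Define vectors $u,v$ by $u^i=X^i_2$ and $v^i=Y^i_2$, and let
\[
\ok(X)=\bigwedge_i(\lnot X^i_1\lor X^i_3).
\]
Then:
\begin{itemize}
\item[(R1)] if $X$ is Boolean, then $u=X$ and $\ok(X)=1$;
\item[(R2)] if $\ok(X)\ne0$, then $u$ is Boolean.
\end{itemize}
The first statement follows from (L1). For the second, if $u^i=\bot$, then (L2)
gives $X^i_1=1$ and $X^i_3=0$, so $\ok(X)=0$. We define $\ok(Y)$ in the same
way, and (R1) and (R2) hold for $Y$ and $v$.

Using one copy each of $S$ and $P$, form
\[
u^+=\sel(t_3;u,S(u)),\qquad v^-=\sel(t_3;v,P(v)),\qquad
\nz(v)=\bigvee_i v^i .
\]
Finally we close the loop. In each line below, the players on the left
\emph{are} the output players of the circuit on the right.
\begin{align}
X&:=t_1\land\sel(s_1;\,u,\,v^-),\label{eq:X}\\
Y&:=\sel(s_2;\,u^+,\,t_1\land v),\label{eq:Y}\\
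s&:=\nz(v)\land(s_3\lor\lnot t_2\lor t_4),\label{eq:s}\\
t&:=\lnot s_4\land(s_2\lor\ok(X))\land(\lnot s_1\lor\ok(Y)).\label{eq:t}
\end{align}

The following picture explains the design; the proof does not depend on it.
When $s$ is low, $X$ stores a string and $Y$ is computed from it. When $s$ is
high, the roles are reversed. Equation~\eqref{eq:s} lets the two controls travel
around a rectangle, and one lap advances both registers from $z$ to $S(z)$:
\begin{center}
\begin{tabular}{lll}
$s$ & $t$ & registers\\\hline
at $0$ & rises past level 3 & $X$ stores $z$, and $Y$ changes from $z$ to $S(z)$\\
rises past levels 1, 2 & at level 4 & $Y$ takes over the storage, with $X=P(Y)$\\
at level 3 & falls past level 3 & $Y$ stores $S(z)$, and $X$ changes from $z$ to $S(z)$\\
falls past levels 2, 1 & at level 2 & $X$ takes over the storage, with $Y=X$
\end{tabular}
\end{center}
Throughout the lap $t$ is at an intermediate level, while \eqref{eq:t} demands
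$t=1$. If the stored string is unreadable, \eqref{eq:t} demands $t=0$, which
resets both registers and makes them readable. So the system can rest only
where a handover fails, at the end of a line.

\begin{lemma}\label{lem:main}
If all gate and level players meet their guarantees, then at least one of $u,v$
is Boolean and is a solution of the \EOL\ instance.
\end{lemma}

\begin{proof}
Suppose not. Then
\begin{equation}\label{eq:inv}
P(S(u))=u\ \text{ if $u$ is Boolean},\qquad
S(P(v))=v\ \text{ if $v$ is Boolean and $v\ne\zero$}.
\end{equation}
We exclude the three possible readings of $s$ in turn.

\medskip\noindent\textbf{Step 1: $s\ne1$.}
Suppose $t=0$. Then all levels of $t$ are $0$, so $u=X=\zero$ by~\eqref{eq:X}.
Both data inputs in~\eqref{eq:Y} are now $\zero$, so $v=Y=\zero$. Then
\eqref{eq:s} gives $s=0$, and \eqref{eq:t} gives $t=1$, a contradiction.

Hence $t\ne0$, and no factor of~\eqref{eq:t} is $0$. The first factor gives
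$s_4\ne1$, so $s\ne1$. By (R2), the other two give
\begin{equation}\label{eq:read}
s_2=0\ \Rightarrow\ u\text{ is Boolean},\qquad
s_1=1\ \Rightarrow\ v\text{ is Boolean}.
\end{equation}

\medskip\noindent\textbf{Step 2: $s\ne0$.}
Suppose $s=0$. Then all levels of $s$ are $0$, and $u$ is Boolean
by~\eqref{eq:read}. We claim that $X=u$. If $t_1=1$, this follows
from~\eqref{eq:X}. Otherwise $t_2=t_3=0$ by (L2), so $v=Y=u$ by~\eqref{eq:Y},
and the second factor of~\eqref{eq:s} is $1$. Since $s=0$, this forces
$u=v=\zero$, and then \eqref{eq:X} gives $X=\zero=u$.

Thus $\ok(X)=1$, and \eqref{eq:t} gives $t=1$. Now $t_3=t_4=1$, so $v=Y=S(u)$
and the second factor of~\eqref{eq:s} is $1$. Since $s=0$, this forces
$S(u)=\zero$. By~\eqref{eq:inv}, $u=P(\zero)=\zero$, which contradicts
$S(\zero)\ne\zero$.

\medskip\noindent\textbf{Step 3: $s\ne\bot$.}
Suppose $s=\bot$, so that neither factor of~\eqref{eq:s} is $0$. We first note
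that
\begin{equation}\label{eq:wall}
s_2\ne1\ \Rightarrow\ t_3\text{ is Boolean}.
\end{equation}
Indeed, $s_2\ne1$ gives $s_3=0$ by (L2). The second factor of~\eqref{eq:s} is
not $0$, so $t_2\ne1$ or $t_4\ne0$. By (L2), $t_3=0$ in the first case and
$t_3=1$ in the second.

Next, $v$ is Boolean. If $s_1=1$, this is~\eqref{eq:read}. Otherwise $s_2=0$ by
(L2), so $u$ and $t_3$ are Boolean by \eqref{eq:read} and~\eqref{eq:wall}, and
$v=Y=u^+$ is Boolean as well.

As $\nz(v)\ne0$, we get $v\ne\zero$ and $\nz(v)=1$. As $s\ne1$, the second
factor of~\eqref{eq:s} is not $1$, so $s_3\ne1$, $t_2\ne0$ and $t_4\ne1$. By
(L2) and (L1), these give respectively
\[
s_4=0,\qquad t_1=1,\qquad t\ne1 .
\]
We reach a contradiction by showing that the last two factors of~\eqref{eq:t}
are $1$, and hence that $t=1$.
\begin{itemize}
\item If $s_2=1$, then $Y=v$ by~\eqref{eq:Y}. So $\ok(Y)=1$, and both factors
are $1$.
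\item If $s_2\ne1$, then $t_3$ is Boolean. By (L2), either $s_2=0$, in which
case $u$ is Boolean and $v=Y=u^+$, or $s_1=1$, in which case $u=X=v^-$ is
Boolean. Each of the equations $v=u^+$ and $u=v^-$ implies the other: this is
trivial when $t_3=0$ and follows from~\eqref{eq:inv} when $t_3=1$. So the two
data inputs agree in~\eqref{eq:X}, and they agree in~\eqref{eq:Y}. Therefore
$X=u$ and $Y=v$, and $\ok(X)=\ok(Y)=1$.\qedhere
\end{itemize}
\end{proof}

\subsection{Approximate Equilibria}\label{sec:approx}

We now build gate and level players that meet their guarantees in every
$\delta$-consistent vector $x$, where $\delta=1/224$. Each occurrence of $[p]$
or $[p,q]$ denotes a new player with that list. Her value is within $\delta$ of
$1-x_p$ or of $\max(0,1-x_p-x_q)$, respectively. A player may appear on any
number of lists, since this places no constraint on her own value. Write
$\clip(y)=\min(1,\max(0,y))$.

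\subsubsection*{AMP}
For $e\in\{0,1\}$ we construct a player $\AMP_e(p)$ whose value is within
$4\delta$ of $\clip(2x_p-e)$.

For $e=1$, create two players $q=[p]$ and $q'=[p]$, and let $\AMP_1(p)=[q,q']$.
Her value is within $3\delta$ of $\max(0,2x_p-1)$.

For $e=0$, create $q=[p]$, $q'=[q]$ and $r=[p,q']$, and let $\AMP_0(p)=[r]$.
Then $x_{q'}$ is within $2\delta$ of $x_p$, so $x_r$ is within $3\delta$ of
$\max(0,1-2x_p)$, and the output is within $4\delta$ of $\min(1,2x_p)$.

\subsubsection*{TEST}
For $k=4e_1+2e_2+e_3$ with $e_1,e_2,e_3\in\{0,1\}$, let
\[
\TEST_k(p)=\AMP_{e_3}(\AMP_{e_2}(\AMP_{e_1}(p))).
\]
We have $\clip(2\clip(y)-e)=\clip(2y-e)$ for all real $y$ and $e\in\{0,1\}$, so
without errors this chain computes $\clip(8x_p-k)$. Each stage at most doubles
the incoming error and adds at most $4\delta$. The total error is thus at most
$28\delta=1/8$, and
\begin{equation}\label{eq:test}
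\TEST_k(p)\text{ reads $0$ if }x_p\le\tfrac k8,\qquad
\TEST_k(p)\text{ reads $1$ if }x_p\ge\tfrac{k+1}8 .
\end{equation}

\subsubsection*{Levels}
Let $p_k=\TEST_k(p)$ for $k=1,2,3,4$. Property (L1) is immediate
from~\eqref{eq:test}. If $j<k$, then $x_p\ge(j+1)/8$ or $x_p\le k/8$, which
gives (L2).

\subsubsection*{Gates}
Let $\mathrm{NOR}(p,q)=\TEST_2([p,q])$, using the list $[p]$ when $p=q$. If an
input reads $1$, the tested player has value at most $1/8+\delta\le2/8$, so the
output reads $0$. If both inputs read $0$, she has value at least
$3/4-\delta\ge3/8$, so the output reads $1$. The required guarantees follow for
$\lnot p=\mathrm{NOR}(p,p)$, $p\lor q=\lnot\mathrm{NOR}(p,q)$ and
$p\land q=\mathrm{NOR}(\lnot p,\lnot q)$. Longer conjunctions and disjunctions
are chains of these.

\medskip
We can now put the pieces together.

\begin{theorem}\label{thm:main}
For $0\le\eps\le1/700$, finding an $\eps$-equilibrium is \PPAD-hard in
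preference games, in fractional BGP games, and in fractional BBC games. In
particular, none of these problems has a fully polynomial-time approximation
scheme unless $\PPAD\subseteq\textbf{FP}$.
\end{theorem}

\begin{proof}
Given $S$ and $P$, build \eqref{eq:X}--\eqref{eq:t} from the gadgets above. The
output player of a gadget lists only internal players of that gadget, so
closing the loop puts nobody on her own list. We obtain, in polynomial time, a
list system with $O(n+|S|+|P|)$ players. By Lemmas~\ref{lem:pref},
\ref{lem:bgp} and~\ref{lem:bbc}, an $\eps$-equilibrium of any of the three
associated games yields a $\delta$-consistent vector, because
$3/700<1/224$. In this vector all gate and level players meet their guarantees.
By Lemma~\ref{lem:main}, the reading of $u$ or of $v$ solves the \EOL\ instance,
and we find out which by evaluating $S$ and $P$.
\end{proof}

\section{Concluding Remarks}

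Lemma~\ref{lem:main} uses only the guarantees of gates and levels, so it also
gives a direct proof that \PC\ is \PPAD-hard. That problem provides the same
logical gates. It also has a PURIFY gate, whose two outputs $q,r$ both copy a
Boolean input and are never both $\bot$. The pair $(q\lor r,\,q\land r)$ then
satisfies (L1) and (L2) with two levels. Splitting each member of the pair in
the same way gives four.

We end with two questions.
\begin{itemize}
\item We chose the constant $1/700$ to keep the gadgets short. For which $\eps$
do preference games become tractable?
\item Ghosh, Goldberg and Hollender~\cite{GGH} give a parsimonious reduction
from \EOL\ to bimatrix games through a geometric embedding. Can a variant of
\eqref{eq:X}--\eqref{eq:t} preserve the number of solutions?
\end{itemize}

\end{document}
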